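\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{probQ}{Problem Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}
\title{Bilinear forms with real incidence conditions\\ and a real B\'ezout theorem\\ for the projective linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Choose $n^2-1$ irreducible representations of $GL_n$. Kazarnovskii and Brion computed the number of common zeros in $PGL_n(\C)$ of their generic matrix elements. We prove that there are always real matrix elements which have this many common zeros, all of them real. This comes from a solution of Fulton's problem, in every dimension, for two of the three classical families of complete forms:

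One configuration of real osculating flags realizes all characteristic numbers of collineations by real solutions. The same is true for skew forms.
\end{abstract}

\section{Introduction}

A \emph{matrix element} of a polynomial representation $\rho$ of $GL_n$ is a function $g\mapsto\operatorname{tr}(A\rho(g))$. When $\rho$ is irreducible, this is a homogeneous polynomial in the entries of $g$, so it defines a hypersurface in $PGL_n(\C)$. Generic matrix elements of $n^2-1$ given irreducible representations have finitely many common zeros. We call their number the \emph{B\'ezout number} of the representations. It was expressed as a mixed integral over polytopes by Kazarnovskii \cite{Ka} and Brion \cite{Br1}.

\begin{theorem}\label{t1}
Any $n^2-1$ irreducible polynomial representations of $GL_n$ have real matrix elements, one for each representation, whose common zeros in $PGL_n(\C)$ are all real and simple, and whose number of common zeros is the B\'ezout number.
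\end{theorem}

The formula of Kazarnovskii and Brion extends Kushnirenko's formula for a torus. That formula is usually not sharp over the reals, as Descartes' rule shows already for a trinomial in one variable.

For the exterior powers of $\C^n$, the B\'ezout numbers answer a question from Schubert's book \cite{Sch}.

\begin{probQ}
Let $V$ and $W$ be vector spaces of dimension $n$. For $1\le i\le n^2-1$, let $L_i'\subset V$ and $L_i''\subset W$ be general subspaces of the same dimension $k_i$, where $1\le k_i\le n-1$. Up to a constant factor, how many nondegenerate bilinear forms on $V\times W$ become degenerate on every $L_i'\times L_i''$?
\end{probQ}

In other words, one counts the collineations $\PP(V)\to\PP(W^*)$ which make the image of each $L_i'$ meet the annihilator of $L_i''$. For $n=3$, the answer is $1,2,4,8,10,8,4,2,1$ when the number of $k_i$ equal to $2$ is $0,1,\dots,8$.

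There is a parallel question for skew forms, and we treat both at once. Let $U=\C^{2n}$, with basis $e_1,\dots,e_{2n}$.

\medskip
\noindent\emph{Case I.} Here $V=\langle e_1,\dots,e_n\rangle$, $W=\langle e_{n+1},\dots,e_{2n}\rangle$ and $G=GL(V)\times GL(W)$. A \emph{form} is a skew form on $U$ for which $V$ and $W$ are isotropic, which is the same as a bilinear form on $V\times W$. A \emph{subspace of type $k$} is a sum $L'\oplus L''$ of $k$-dimensional subspaces of $V$ and $W$.

\medskip
\noindent\emph{Case II.} Here $G=GL(U)$. A form is any skew form on $U$, and a subspace of type $k$ is any subspace of dimension $2k$.

\medskip
Let $\Omega$ be the variety of nondegenerate forms modulo constant factors. Its dimension is $N=n^2-1$ in Case I and $N=2n^2-n-1$ in Case II. The number of points of $\Omega$ that are degenerate on $N$ general subspaces of types $k_1,\dots,k_N\in\{1,\dots,n-1\}$ is called a \emph{characteristic number}.

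We use the following real subspaces $L_k(z)$ of type $k$, where $z\neq0$ is real. In Case I, take the $k$-dimensional osculating subspaces of the rational normal curve $(1,u,\dots,u^{n-1})$, at $u=z$ in $V$ and at $u=z^n$ in $W$. In Case II, take the $2k$-dimensional osculating subspace of the curve $(u^2,u^4,u^8,\dots,u^{2^{2n}})$ at $u=z$.

\begin{theorem}\label{t2}
Let $z_1,\dots,z_N$ be real, with $1\gg|z_1|\gg\dots\gg|z_N|>0$. Then for all $k_1,\dots,k_N$, the points of $\Omega$ which are degenerate on $L_{k_1}(z_1),\dots,L_{k_N}(z_N)$ are real and simple, and their number is the characteristic number.
\end{theorem}

The sign $\gg$ means that each $|z_m|$ is smaller than a positive bound depending only on $n$ and $z_1,\dots,z_{m-1}$.

Case I can be stated with Wronskians. Let $P(z,w)$ be a complex polynomial of degree at most $n-1$ in each variable, with invertible coefficient matrix, and put
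$$\tau_k=\det\bigl(\partial_z^i\partial_w^jP\bigr)_{0\le i,j<k}.$$
\emph{If at each of the points $(z_m,z_m^n)$, $1\le m\le n^2-1$, at least one of $\tau_1,\dots,\tau_{n-1}$ vanishes, then $P$ is proportional to a real polynomial.}

Fulton \cite[p.~55]{F} asked how many solutions of an enumerative problem can be real. All of them can be real for the $3264$ conics tangent to five conics (Fulton; Ronga, Tognoli and Vust \cite{RTV}), for Schubert problems on Grassmannians (Sottile \cite{S1}, Vakil \cite{Vak}), and for conics meeting linear subspaces (Brugall\'e and Puignau \cite{BP}). Eremenko and Gabrielov \cite{EG} proved that a rational function with only real critical points is real up to a fractional-linear transformation. This was the first infinite family of cases of the B.\ and M.\ Shapiro conjecture, which was then proved by Mukhin, Tarasov and Varchenko \cite{MTV} and strengthened by Karp and Purbhoo \cite{KP}. For the characteristic numbers of complete forms beyond conics, the only earlier work that we know is that of Brysiewicz, Fevola and Sturmfels \cite{BFS} on quadrics in $3$-space.

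Our result has two limitations. Unlike the theorems of \cite{EG,MTV}, it requires the points $z_m$ to be widely separated. It also does not settle the two better known cases of Fulton's problem nearby: symmetric forms, that is, quadrics, and general Schubert problems on flag manifolds.

Here is the plan of the proof. We compactify $\Omega$ by complete forms, on which a Borel subgroup $B\subset G$ has finitely many orbits, and prove a statement like Theorem \ref{t2} for every orbit, by induction on its dimension. As $z\to0$, the last condition tends to a $B$-invariant divisor in the closure of the orbit, and the solutions tend to the real solutions on smaller orbits. This induction is due to Sottile \cite{S1,S2}. In his setting the limit divisor is reduced, so each real limit point gives one real solution.

For complete forms the limit divisor has multiple components at infinity. A point of multiplicity $\mu$ could split like the roots of $y^\mu=z$, and then most of the solutions would not be real. Hodges and Yin \cite{HY} show that ramification of this kind does occur in degenerations of Schubert problems on flag manifolds. The main point is to exclude it here. In Section 3 we show that an orbit closure, near an orbit of codimension one, is swept out by a few explicit real curves. In Section 4 we show that along these curves all edges of the Newton polygon have length one. The $\mu$ solutions therefore have different orders of magnitude, and so are real.

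The $B$-orbits in Case I were studied by Brion \cite{Br2} and Springer \cite{Sp}, and torus invariant curves in such varieties by Brion and Joshua \cite{BJ}. We prove what we need about them directly. The convexity in Lemma \ref{convex} is an elementary case of the exchange property of valuated matroids \cite{DW}. Theorem \ref{t2} is proved in Sections 2--5, and Theorem \ref{t1} is deduced in Section 6.

Throughout, $n\ge2$ is fixed, $B\subset G$ is the group of upper triangular matrices, and $T\subset B$ is the diagonal torus. Dimensions are complex. An analytic germ is called real if it commutes with complex conjugation.

\section{Complete forms and their orbits}

Let $X$ be the closure of the image of
$$\Omega\to\prod_{k=1}^{n-1}\PP(\Lambda^{2k}U^*),\qquad\omega\mapsto(\omega,\omega^2,\dots,\omega^{n-1}).$$
A \emph{complete form} is a chain $U=U_0\supset U_1\supset\dots\supset U_r=0$, together with a nondegenerate skew form $\omega_q$ on each $U_{q-1}/U_q$, given up to a factor. In Case I, each $U_q$ must be the sum of its intersections with $V$ and $W$, and these intersections must be isotropic. Extending each $\omega_q$ to a form on $U$, we obtain the point
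\begin{equation}\label{lim}
\lim_{\varepsilon\to0}\,(\omega_1+\varepsilon\omega_2+\dots+\varepsilon^{r-1}\omega_r)\in X.
\end{equation}

\begin{thmA}[\cite{DP,Vai,Th}]
The variety $X$ is smooth, and \eqref{lim} is a bijection from complete forms to points of $X$. The complete forms with given dimensions of $U_1,\dots,U_r$ make up one $G$-orbit, of codimension $r-1$.
\end{thmA}

Let $\xi_k$ be the hyperplane class of the $k$th factor. The condition of being degenerate on a subspace $L$ of type $k$ is a hyperplane section of class $\xi_k$. For fixed $k$, these sections have no common point. By Kleiman's theorem \cite{Kl}, applied to each $G$-orbit, the characteristic number is the intersection number $\xi_{k_1}\cdots\xi_{k_N}$.

The $k$th factor has homogeneous coordinates $p_S$, where $S\subset\{1,\dots,2n\}$ and $|S|=2k$. On $\Omega$ they are the principal Pfaffians. In Case I we use only the sets $S$ with $k$ elements in each half of $\{1,\dots,2n\}$, since the other coordinates vanish on $X$. Put
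$$a_i=i-1,\quad a_{n+i}=n(i-1)\quad(1\le i\le n)\quad\text{in Case I},\qquad a_i=2^i\quad\text{in Case II},$$
and define the \emph{weight} of $S$ by $a(S)=\sum_{i\in S}a_i$. The condition given by $L_k(z)$ is the hypersurface
\begin{equation}\label{H}
H_k(z):\qquad\sum_S c_S\,z^{a(S)}p_S=0 .
\end{equation}
Up to a common factor, $c_S$ is the Vandermonde determinant of the $a_i$, $i\in S$, in Case II, and a product of two such determinants in Case I. We shall only use that the $c_S$ are real and nonzero.

An \emph{arc} is a pair $\{i<j\}\subset\{1,\dots,2n\}$; in Case I we require $i\le n<j$. Distinct arcs have distinct weights. Partition $\{1,\dots,2n\}$ into $n$ arcs, and divide these arcs into nonempty ordered \emph{blocks} $P_1,\dots,P_r$. Formula \eqref{lim} with
$$\omega_q=\sum_{\{i<j\}\in P_q}e_i^*\wedge e_j^*$$
defines a real point of $X$, which we call a \emph{base point}. Its nonzero coordinates $p_S$ are $\pm1$. They correspond to the sets $S$ made of all arcs of $P_1,\dots,P_{q-1}$ and some arcs of $P_q$, for some $q$.

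\begin{lemma}\label{bruhat}
Every point of $X$ has the form $bx$, where $b\in B$ and $x$ is a base point. If the point is real, $b$ can be chosen real. In particular, $B$ has finitely many orbits on $X$.
\end{lemma}

\begin{proof}
A real point has a real chain, and its forms $\omega_q$ can be taken real. The following steps work over $\R$ as well as over $\C$.

By the Bruhat decomposition, an element of $B$ takes the chain to a chain of coordinate subspaces. We can then make an arbitrary triangular change of basis in each quotient, preserving $V$ and $W$ in Case I. Let $e_i$ be the first basis vector of the $q$th quotient, and let $e_j$ be the first one with $\omega_q(e_i,e_j)\ne0$. Subtract multiples of $e_j$ from the later vectors to make them orthogonal to $e_i$. Then subtract multiples of $e_i$ from the vectors other than $e_i,e_j$ to make them orthogonal to $e_j$. Rescale $e_j$, and repeat the procedure with the remaining vectors.
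\end{proof}

The group $B$ acts on the coordinates in a triangular way:
\begin{equation}\label{tri}
p_S(bx)=\lambda_S(b)\,p_S(x)+\sum_{a(S')<a(S)}\lambda_{SS'}(b)\,p_{S'}(x),\qquad\lambda_S(b)\neq0 .
\end{equation}
Fix $k$, and let $y\mapsto x(y)$ be an analytic germ in $X$ at $y=0$. Choose its homogeneous coordinates $p_S(y)$ in the $k$th factor to be analytic and not all zero at $0$. For $j\ge0$ put
\begin{equation}\label{h}
h(j)=\min\{a(S):\ \ord_0p_S\le j\}.
\end{equation}

\begin{lemma}\label{inv}
Suppose that the minimum \eqref{h} is attained for only one set $S_j$. Then, for every analytic germ $b(y)$ in $B$, the germ $b(y)x(y)$ has the same $h(j)$, also attained only for $S_j$.
\end{lemma}

\begin{proof}
If $a(S')\le h(j)$ and $S'\neq S_j$, then $p_{S'}\equiv0$ modulo $y^{j+1}$. By \eqref{tri}, the new coordinates have the same property, and the new $p_{S_j}$ is a unit times the old one modulo $y^{j+1}$.
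\end{proof}

At a base point there is only one nonzero coordinate of least weight, because the arcs have distinct weights. Apply Lemma \ref{inv} to constant germs. We find that for every $B$-orbit $O$ and every $k$ there is a set $S(O)$ such that
\begin{equation}\label{lead}
p_{S(O)}\ne0\ \text{ on }O,\qquad p_S=0\ \text{ on }\overline O\ \text{ if }\ a(S)\le a(S(O)),\ S\ne S(O).
\end{equation}

\section{Standard curves and the boundary of an orbit}

Let $x$ be a base point with blocks $P_1,\dots,P_r$. We define two kinds of real curves $\gamma$ with $\gamma(0)=x$, and call them \emph{standard}.

\begin{itemize}
\item[C1.] $\gamma(y)=(1+yE_{ij})x$, where $i\ne j$ and the matrix unit $E_{ij}$ belongs to the Lie algebra of $G$. We omit the curves that are constant.
\item[C2.] For some $q<r$, the point $\gamma(y)$, $y\ne0$, is obtained from $x$ by merging the blocks $P_q$ and $P_{q+1}$ and giving the merged block the form $\omega_q+y\omega_{q+1}$.
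\end{itemize}

Let $K\subset T$ consist of the unitary matrices $t$ for which the product $t_it_j$ is the same for all arcs $\{i,j\}$ of each block. This is a connected compact torus. It fixes $x$ and preserves every standard curve.

\begin{lemma}\label{curves}
The standard curves are smooth at $x$. An irreducible $K$-invariant germ of an analytic curve at $x$ either lies in the orbit $Tx$ or is the germ of a standard curve.
\end{lemma}

\begin{proof}
We first find the characters of $K$ on the tangent space $T_xX$, writing them additively. Let $\epsilon_i$ be the character $t\mapsto t_i$. For an arc $A=\{i<j\}\in P_q$, write
$$\epsilon_i=\tfrac12\eta_q+\theta_A,\qquad\epsilon_j=\tfrac12\eta_q-\theta_A .$$
The $\eta_q$ and $\theta_A$ form a basis of the rational character space of $K$. The tangent space to $Gx$ is spanned by the tangent space to $Tx$, on which $K$ acts trivially, and by the vectors $E_{ij}x$. Let $i$ belong to an arc $A\in P_q$ and $j$ to an arc $A'\in P_{q'}$, and let $i'$ and $j'$ be the other ends of these arcs.

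If $q>q'$, or if $A=A'$, then $1+yE_{ij}$ fixes $x$.

If $q<q'$, then $E_{ij}$ moves the chain of $x$. So $E_{ij}x\neq0$, and its character is
\begin{equation}\label{w1}
\tfrac12(\eta_q-\eta_{q'})\pm\theta_A\pm\theta_{A'} .
\end{equation}
This character determines $i$ and $j$.

If $q=q'$ and $A\neq A'$, then $E_{ij}$ changes $\omega_q$ by $\pm e_j^*\wedge e_{i'}^*$. So $E_{ij}x\ne0$, and its character is
\begin{equation}\label{w2}
\pm\theta_A\pm\theta_{A'} .
\end{equation}
The only other matrix unit with this character is $E_{j'i'}$, which gives the same tangent direction.

Now consider a curve C2, and take $k=|P_1|+\dots+|P_q|$. Let $S$ be the union of the first $q$ blocks, and obtain $S'$ from $S$ by exchanging an arc of $P_q$ for an arc of $P_{q+1}$. Then $p_{S'}/p_S=\pm y$ on the curve. Hence the curve is smooth, and its tangent vector has character
\begin{equation}\label{w3}
\eta_q-\eta_{q+1}.
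\end{equation}
These $r-1$ characters are distinct and do not occur in the tangent space to $Gx$. By Theorem A, the corresponding vectors span a complement to that space.

Thus the trivial character occurs in $T_xX$ exactly on the tangent space to $Tx$. Every other character that occurs has multiplicity one and belongs to a standard curve. By \eqref{w1}--\eqref{w3}, none of these nontrivial characters is a positive multiple of another.

Since $K$ is compact, there are holomorphic coordinates at $x$ in which it acts diagonally. Let $C$ be an irreducible invariant curve germ. The group $K$ acts on the normalization of $C$, and it acts on the tangent line to the normalization by some character $\beta$. Suppose that a coordinate is not identically zero on $C$ and vanishes to order $m\ge1$ on the normalization. Comparing leading terms, we see that its axis has character $m\beta$.

If $\beta=0$, then $C$ lies in the fixed set of $K$, which coincides with $Tx$ near $x$. If $\beta\ne0$, then only one coordinate is nonzero on $C$, so $C$ is a coordinate axis. The same argument applies to the standard curve tangent to this axis. Hence $C$ is that curve.
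\end{proof}

\begin{lemma}\label{branches}
Let $O$ be a $B$-orbit of dimension $m$, let $O'\subset\overline O$ be an orbit of dimension $m-1$, and let $p$ be a real point of $O'$. Then the germ of $\overline O$ at $p$ is a finite union of smooth germs. Each of them has coordinates $(\sigma,y)\in\C^{m-1}\times\C$ of the form
\begin{equation}\label{chart}
(\sigma,y)\mapsto b(\sigma)\gamma(y),
\end{equation}
where $b(\sigma)$ is a real analytic germ in $B$ and $\gamma$ is a standard curve. The points with $y=0$ lie in $O'$, and those with $y\ne0$ lie in $O$.
\end{lemma}

\begin{proof}
By Lemma \ref{bruhat}, we may assume that $p=x$ is a base point. Choose a real germ $b(\sigma)$ with $b(0)=1$ such that $\sigma\mapsto b(\sigma)x$ is a chart of $O'$. In coordinates that diagonalize $K$, choose an invariant linear subspace $M$ complementary to $T_xO'$.

The map $(\sigma,v)\mapsto b(\sigma)v$ from $\C^{m-1}\times M$ to $X$ is biholomorphic near $(0,x)$. It identifies each $B$-invariant set $Y$ with $\C^{m-1}\times(M\cap Y)$. Hence $M\cap\overline O$ is a $K$-invariant germ of pure dimension one. Also, $M\cap(\overline O\setminus O)$ reduces to $x$, because $\dim(\overline O\setminus O)\le m-1$.

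The branches of $M\cap\overline O$ are invariant, since $K$ is connected. They do not lie in $Tx\subset O'$. By Lemma \ref{curves}, they are standard curves.
\end{proof}

\section{Newton polygons}

In this section $k$ is fixed.

\begin{lemma}\label{convex}
For a standard curve, each minimum \eqref{h} is attained only once. There is an integer $\mu\ge0$ such that $h(j)=h(\mu)$ for $j\ge\mu$, and the differences $d_j=h(j-1)-h(j)$ satisfy
\begin{equation}\label{slopes}
d_1>d_2>\dots>d_\mu>0 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $E_{ij}$ has rank one and square zero. So the action of $1+yE_{ij}$ on $\Lambda^{2k}U^*$ has degree at most one in $y$. For a curve C1 we therefore have $\mu\le1$, and there are no differences to compare. The minima $h(0)$ and $h(1)$ are attained once by \eqref{lead}, applied to $\gamma(0)$ and to $\gamma(y)$ with generic $y$.

For a curve C2, put $l=k-|P_1|-\dots-|P_{q-1}|$. If $l\le0$ or $l\ge|P_q|+|P_{q+1}|$, then the projection of $\gamma$ to the $k$th factor is constant, and $\mu=0$.

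Otherwise, the nonzero coordinates correspond to the sets made of all arcs of $P_1,\dots,P_{q-1}$, of $l-s$ arcs of $P_q$, and of $s$ arcs of $P_{q+1}$. Such a coordinate equals $\pm y^{s-s_0}$, where $s_0=\max(0,l-|P_q|)$. Let $\alpha_1<\alpha_2<\cdots$ and $\beta_1<\beta_2<\cdots$ be the weights of the arcs of $P_q$ and $P_{q+1}$. For a given $s$, the least weight of such a set is attained once, and it equals
$$f(s)=\mathrm{const}+(\alpha_1+\dots+\alpha_{l-s})+(\beta_1+\dots+\beta_s).$$
The differences $f(s+1)-f(s)=\beta_{s+1}-\alpha_{l-s}$ are nonzero and strictly increasing. So $f$ has a unique minimum, at some $s_0+\mu$. We have $h(j)=f(s_0+j)$ for $j\le\mu$, and the lemma follows.
\end{proof}

For example, take Case I with $n=4$ and $k=2$. The arcs $\{1,8\}$, $\{2,7\}$, $\{3,6\}$, $\{4,5\}$ have weights $12,9,6,3$. Put the first two in $P_1$ and the last two in $P_2$. Then $h(0)=21$, $h(1)=12$ and $h(2)=9$, so $\mu=2$. This curve occurs in Lemma \ref{branches} for the orbit of the antidiagonal matrix.

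\begin{lemma}\label{roots}
Let $\gamma$ be a standard curve, and let $b(y)$ be a real analytic germ in $B$. For every sufficiently small disc $|y|\le\delta$, and then for all sufficiently small real $z\neq0$, the equation \eqref{H} restricted to $b(y)\gamma(y)$ has exactly $\mu$ roots in this disc. These roots are real, simple and nonzero.
\end{lemma}

\begin{proof}
By Lemma \ref{inv}, the conclusions of Lemma \ref{convex} hold for $b(y)\gamma(y)$, with the same $h$. Write the equation as
$$\Phi(y,z)=\sum_Sc_Sz^{a(S)}p_S(y)=\sum_{j\ge0}\varphi_j(z)y^j=0 .$$
Each $\varphi_j$ is a real polynomial divisible by $z^{h(j)}$. For $j\le\mu$, the only coordinate that contributes to its term of degree $h(j)$ is $p_{S_j}$. This coordinate has order exactly $j$, because $h$ decreases strictly up to $\mu$. Hence
$$\varphi_j(z)=\kappa_jz^{h(j)}+O(z^{h(j)+1}),\qquad\kappa_j\in\R\setminus\{0\},\qquad0\le j\le\mu .$$
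The function $z^{-h(\mu)}\Phi$ is holomorphic. At $z=0$ it has a zero of order $\mu$ at $y=0$. By Hurwitz's theorem, there are exactly $\mu$ roots in the disc, counted with multiplicity.

Fix $j$ with $1\le j\le\mu$, and substitute $y=z^{d_j}u$. By \eqref{slopes}, the quantity $h(i)+id_j$, $i\ge0$, is minimal exactly for $i=j-1$ and $i=j$. Therefore
$$z^{-h(j)-jd_j}\,\Phi(z^{d_j}u,z)=\kappa_{j-1}u^{j-1}+\kappa_ju^j+O(z),$$
locally uniformly in $u$. The implicit function theorem gives a real root
$$y_j(z)\sim-\frac{\kappa_{j-1}}{\kappa_j}\,z^{d_j},\qquad z\to0.$$
The exponents $d_j$ are distinct. So $y_1,\dots,y_\mu$ are distinct and nonzero, and they account for all the roots.
\end{proof}

\section{Induction on orbits and proof of Theorem \ref{t2}}

\begin{proposition}\label{ind}
Let $0\le m\le N$, and let $1\gg|z_1|\gg\dots\gg|z_m|>0$ be real. For every $B$-orbit $O$ of dimension $m$ and all $k_1,\dots,k_m$, the set
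\begin{equation}\label{int}
\overline O\cap H_{k_1}(z_1)\cap\dots\cap H_{k_m}(z_m)
\end{equation}
consists of finitely many real points of $O$. At each of them, the differentials of the $m$ equations are independent on $O$.
\end{proposition}

\begin{proof}
An orbit of dimension $0$ is a base point, which is real. Let $m\ge1$, and suppose that $z_1,\dots,z_{m-1}$ have been chosen. There are finitely many orbits and finitely many sequences of types. So it is enough to fix $O$ and $k_1,\dots,k_m$, and to prove the statement for all small real $z_m=z\ne0$. Put
$$Z=\overline O\cap H_{k_1}(z_1)\cap\dots\cap H_{k_{m-1}}(z_{m-1}),\qquad D=\{x\in\overline O:\ p_{S(O)}(x)=0\},$$
where $S(O)$ is defined by \eqref{lead} with $k=k_m$.

Divide the equation of $H_{k_m}(z)$ by $z^{a(S(O))}$. By \eqref{lead}, its restriction to $\overline O$ tends to the equation of $D$ as $z\to0$. Since $Z$ is compact, the set \eqref{int} lies in any prescribed neighborhood of $Z\cap D$ when $z$ is small.

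The set $D$ is $B$-invariant, by \eqref{tri} and \eqref{lead}. It is empty or has pure dimension $m-1$. Hence it is a union of closures of orbits of dimension $m-1$. By the induction hypothesis, $Z\cap D$ is finite. Each of its points $p$ is real and lies in an orbit $O'$ of dimension $m-1$, on which the first $m-1$ equations have independent differentials at $p$.

Apply Lemma \ref{branches} at $p$. In each chart \eqref{chart}, the first $m-1$ equations are real, and their Jacobian with respect to $\sigma$ is nonzero at the origin. They define a smooth real curve $\sigma=\sigma(y)$. Thus, near $p$, the set $Z$ is a finite union of curves
$$y\mapsto b(\sigma(y))\,\gamma(y).$$
By Lemma \ref{roots}, the last equation has only real, simple, nonzero roots on each of these curves. The corresponding points are real, and they lie in $O$ because $y\ne0$. The part $y\ne0$ of the chart is an open subset of $O$. On it, the first $m-1$ equations cut out the curve transversally, and the last one has a simple zero on the curve. So the $m$ differentials are independent.
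\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply Proposition \ref{ind} to the open $B$-orbit, which lies in $\Omega$ and has closure $X$. The hypersurfaces $H_{k_i}(z_i)$ meet in $X$ only at real points of $\Omega$, and transversally. The number of these points is $\xi_{k_1}\cdots\xi_{k_N}$, which is the characteristic number.
\end{proof}

The argument does not carry over to symmetric forms. There the coordinates along a curve C1 can be quadratic in $y$, and the Newton polygons can have edges of length two. The reality of the corresponding roots depends on signs which the induction does not control.

\section{Proof of Theorem \ref{t1}}

We work in Case I and identify a form with its $n\times n$ matrix $g$, so that $\Omega=PGL_n(\C)$ and $N=n^2-1$. Given $k$-dimensional subspaces $L'\subset V$ and $L''\subset W$, choose generators $v$ of $\Lambda^kL'$ and $w$ of $\Lambda^kL''$, and put
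$$\Delta(L',L'')(g)=\langle w,(\Lambda^kg)v\rangle .$$
This polynomial vanishes exactly when the form is degenerate on $L'\times L''$.

Let the $i$th representation $\rho_i$ have highest weight $\sum_km_{ik}\varpi_k$, where the $\varpi_k$ are the fundamental weights. Powers of the determinant have no zeros in $\Omega$, so we may assume that $m_{in}=0$.

The matrix elements of $\rho_i$ are spanned by the $G$-translates of the product of the leading principal minors, raised to the powers $m_{ik}$. So they form a linear system on $X$ of class $\sum_km_{ik}\xi_k$. This system has no base points, since a general translate of each minor is nonzero at any given point of $X$. By Bertini's theorem, generic members of the $N$ systems meet transversally, and only in $\Omega$. Hence the B\'ezout number equals
\begin{equation}\label{bez}
\prod_{i=1}^N\Bigl(\sum_km_{ik}\xi_k\Bigr)=\sum_{k_1,\dots,k_N}m_{1k_1}\cdots m_{Nk_N}\;\xi_{k_1}\cdots\xi_{k_N}.
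\end{equation}

Take $z_1,\dots,z_N$ as in Theorem \ref{t2}, and write $L_k(z_i)=L'_{ik}\oplus L''_{ik}$. For $1\le s\le m_{ik}$, let $L''_{iks}$ be a real subspace close to $L''_{ik}$, and put
$$f_i=\prod_{k=1}^{n-1}\ \prod_{s=1}^{m_{ik}}\Delta(L'_{ik},L''_{iks}).$$
For fixed $i$, the subspaces $L'_{ik}$ form a flag. If $v_k$ generates $\Lambda^kL'_{ik}$, then $\bigotimes_kv_k^{\otimes m_{ik}}$ is a highest weight vector for the Borel subgroup preserving this flag. It therefore generates a copy of $\rho_i$. The polynomial $f_i$ is a linear functional applied to the image of this vector under $g$. Thus $f_i$ is a real matrix element of $\rho_i$.

Choose one factor of each $f_i$, of type $k_i$. If $L''_{iks}=L''_{ik}$, then by Proposition \ref{ind} the chosen hypersurfaces meet in $X$ transversally, at $\xi_{k_1}\cdots\xi_{k_N}$ real points of $\Omega$. Since $X$ is compact, this remains true after a small real perturbation of the $L''_{iks}$, for all choices of factors at once.

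For a given $g\in\Omega$, the vanishing of a factor imposes one condition on its own subspace $L''_{iks}$. A dimension count shows that for generic $L''_{iks}$, no $N+1$ factors have a common zero in $\Omega$. Real subspaces are Zariski dense in the Grassmannian, so we can take the perturbation generic in this sense.

Then at each common zero of $f_1,\dots,f_N$, exactly one factor of each $f_i$ vanishes. Hence all common zeros are real and simple, and different choices of factors give different zeros. Their number is \eqref{bez}.\qed

\end{document}
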